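\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\Co}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{On the limits of representing finite lattices\\ by intermediate subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
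\maketitle

\begin{abstract}
We prove that no algorithm decides, given a finite lattice and an integer $n$, whether the lattice is the lattice of intermediate subfactors of an irreducible subfactor of index $n$. With no restriction on the index, we show that there is a finite lattice which is realized by no weakly group-theoretical subfactor, no Bisch--Haagerup subfactor, and no subfactor coming from a loop group at a non-exceptional level. For this we decompose each such subfactor into five elementary steps, and apply the recent negative solution of the finite lattice representation problem.
\end{abstract}

\section{Introduction}

Let $N\subset M$ be an inclusion of factors with finite index and $N'\cap M=\Co$. The von Neumann algebras between $N$ and $M$ form a lattice $\Lat(N\subset M)$, which is finite by results of S. Popa and Y. Watatani (cf. \cite{Wa}). We call $N\subset M$ a \emph{realization} of any lattice isomorphic to $\Lat(N\subset M)$. A \emph{subgroup interval} is a lattice isomorphic to the lattice $[H,G]$ of subgroups of a finite group $G$ which contain a given subgroup $H$. Crossed products realize all subgroup intervals.

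Watatani asked in \cite{Wa} which finite lattices have a realization. He realized all lattices with at most six elements except two, and these two were later shown to be subgroup intervals by M. Aschbacher \cite{As}. Further lattices were computed in \cite{GJ} and recently in \cite{HMS}. In \cite{X2}, F. Xu used the loop groups of $SU(n)$ to realize the lattice of height two with $2n$ atoms for every $n$. Most of his lattices are expected not to be subgroup intervals.

The corresponding question for groups, which by P\'alfy and Pudl\'ak \cite{PP} is equivalent to the finite lattice representation problem, was answered in 2026. Some finite lattice is not a subgroup interval, and no algorithm recognizes subgroup intervals (cf. \cite{O1,O2}). This does not answer Watatani's question. Xu's examples suggest that loop groups and finite quantum groups give more lattices than finite groups do, and one could hope that they give all of them. We prove two negative results.

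The first, Th. \ref{tame}, rules out this hope for a large class of subfactors, which we call \emph{tame}. The class contains all irreducible Bisch--Haagerup subfactors, of finite or infinite depth. It contains all irreducible subfactors with weakly group-theoretical even part, and hence all known ones of finite depth and integer index, those from the known finite dimensional Kac algebras among them. It also contains everything that can be obtained by Morita equivalence from the loop group of a simple Lie group at a non-exceptional level. For each group this covers all but finitely many levels, and at those levels it includes the subfactors of \cite{X2}. To a finite lattice $L$ we attach an explicit lattice $\Lambda(L)$, and we prove that $\Lambda(L)$ has a tame realization if and only if $L$ is a subgroup interval. By \cite{O1,O2}, \emph{some finite lattice has no tame realization, and no algorithm recognizes the lattices which have one.}

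The second, Th. \ref{undec}, concerns all subfactors and does not use \cite{O1,O2}. \emph{No algorithm decides whether a given finite lattice has a realization of a given index $n$.} This remains true if an error of any fixed constant factor in the index is tolerated, and also if one asks for hyperfinite or for finite depth realizations. Moreover some lattice has a hyperfinite realization at an index where it has none of finite depth. Nothing of this kind happens for groups, where the intervals of index $n$ can be listed by inspecting the symmetric group of degree $n$.

We do not settle Watatani's question in full. It remains possible that every finite lattice is realized by a subfactor which is not tame and has very large index.

Here are the ideas of the proofs. A tame subfactor is graded by a group. The relative commutant of the neutral part of $N$ is finite dimensional, and it yields three intermediate subfactors. This is a form of Clifford theory, close to that of C. Galindo \cite{Ga} and to V. Ostrik's description of the group-theoretical case \cite{Os}. One might expect to repeat this step an unbounded number of times, but by S. Natale's theorem on cores \cite{Na} a single grading is enough for every weakly group-theoretical category. What is left is a crossed product and an algebra in a braided category. On the latter, taking centralizers reverses the order of the lattice. This is the double centralizer theorem for Azumaya algebras (cf. \cite{VZ}), which we prove by the induction method of \cite{LR,X1}. Thus a tame subfactor is a composition of five steps, and the lattice of each step is a subgroup interval or is self-dual (Th. \ref{five}). The lattice $\Lambda(L)$ is built so that it can be cut in this way only when $L$ is a subgroup interval.

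For the second theorem we use lattices whose length, together with the index, forces many steps to have index $2$. Any realization then contains a factor $R$ and two elementary abelian $2$-groups in $\Out(R)$. It is well known that such pairs of groups make the classification of subfactors wild, and that questions of undecidability arise (cf. \cite{BH,JMS}). Our task is to read a group presentation from the abstract lattice alone. The subgroup lattice of the dihedral group of order $8$ lets us prescribe a conjugation relation, and with such relations we encode the solution groups studied by W. Slofstra \cite{Sl}. A wreath product gives the converse.

Section \ref{prelim} collects known facts, defines tame subfactors and states the two theorems. Section \ref{steps} establishes the decomposition. The theorems are proved in sections \ref{prooftame} and \ref{proofundec}. The last section gives consequences for maximal subfactors and for integer index.

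\section{Preliminaries}\label{prelim}

\subsection{Lattices}

For finite lattices $L,L'$ the \emph{glued sum} $L\dotplus L'$ is obtained by placing $L'$ above $L$ and identifying the top of $L$ with the bottom of $L'$. A \emph{cut point} is an element, other than the top and the bottom, which is comparable with all elements. We write $L^{op}$ for the dual lattice, $\Sub(G)$ for the subgroup lattice of $G$, and $D_8$ for the dihedral group of order $8$.

\begin{lemma}\label{closure}
(1) Intervals, duals and glued sums of subgroup intervals are subgroup intervals.

(2) If a finite group $S$ acts on a finite group $W$, the $S$-invariant subgroups of $W$ form a subgroup interval.
\end{lemma}

\begin{proof}
Ad (1): The case of intervals is clear, and that of duals is a theorem of H. Kurzweil \cite{Ku}. The lattice $[H,G]$ is the lattice of blocks through the base point of $G/H$. Let $G_1\wr G_2$ act on $G_1/H_1\times G_2/H_2$. The stabilizer of the base point is transitive on each fibre over $G_2/H_2$ other than the base fibre. So a block through the base point either lies in the base fibre or is a union of fibres, and the blocks form the lattice $[H_1,G_1]\dotplus[H_2,G_2]$.

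Ad (2): The lattice is $[S,W\rtimes S]$.
\end{proof}

Since $[H,G]$ is the congruence lattice of the $G$-set $G/H$, the main results of \cite{O1,O2} give the following.

\begin{theorem}\label{flrp}
There is a finite lattice which is not a subgroup interval. No algorithm decides whether a finite lattice is a subgroup interval.
\end{theorem}

For $m\geq1$ let $\Delta_m=\Sub(D_8\times\mathbb Z_q)\cong\Sub(D_8)\times\{0,1\}^m$, where $q$ is a product of $m$ distinct odd primes. This lattice has $10\cdot2^m$ elements. Being a nontrivial direct product, it has no cut point. It has $m+5$ atoms and $m+3$ coatoms, so it is not self-dual.

\begin{definition}
For a finite lattice $L$ with $m$ elements, $\Lambda(L)$ is the glued sum of five copies of $L\dotplus\Delta_m$.
\end{definition}

\subsection{Galois groups and Weyl groups}

All factors are of type $II_1$. This loses nothing, since the lattice, the index and the depth depend only on the standard invariant (cf. \cite{Po}). Let $P\subset Q$ be irreducible of finite index. Let $\Gal(Q/P)$ be the group of automorphisms of $Q$ fixing $P$ pointwise. Let $W(P\subset Q)$ be the group of unitaries of $Q$ normalizing $P$, modulo the unitaries of $P$. We use the following standard facts (cf. \cite{J,Go,ILP,Lo}).

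\begin{itemize}
\item[(F1)] If $P\neq Q$, then $[Q:P]=2$ or $[Q:P]\geq2\gamma$, where $\gamma=(3+\sqrt5)/4>1$.
\item[(F2)] $\Gal(Q/P)$ embeds in $\Out(Q)$ and $W=W(P\subset Q)$ embeds in $\Out(P)$. Both have order at most $[Q:P]$, and both have order $2$ if $[Q:P]=2$.
\item[(F3)] The normalizer of $P$ generates a factor $Q_0$ with $[Q_0:P]=|W|$, and $\Lat(P\subset Q_0)\cong\Sub(W)$. Dually, $\Lat(Q^H\subset Q)\cong\Sub(H)^{op}$ for an outer action of a finite group $H$.
\item[(F4)] $\Lat(P\subset Q)$ has at most $\ell^\ell$ elements, where $\ell=[Q:P]^2$.
\item[(F5)] For a nonzero projection $z\in P$, the map $Y\mapsto zYz$ is an isomorphism of $\Lat(P\subset Q)$ onto $\Lat(zPz\subset zQz)$.
\end{itemize}

Since the index is finite, we may identify a closed $P$-subbimodule of $L^2(Q)$ with its intersection with $Q$. The next two lemmas are well known.

\begin{lemma}\label{star}
A $P$-subbimodule $Y\subset Q$ which contains $1$ and is closed under multiplication is an intermediate subfactor.
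\end{lemma}

\begin{proof}
The projection $p$ onto $L^2(Y)$ lies in $P'\cap Q_1$, where $Q_1$ is the basic construction. So $E_Q(p)$ is a scalar, and $\|px\|_2=\|xp\|_2$ for all $x\in Q$. If $x\in Y$, then $xp=pxp$, hence $\|px\|_2=\|pxp\|_2$ and $px=xp$. Thus $x^*$ commutes with $p$, and applying it to $1\in Y$ gives $x^*\in Y$.
\end{proof}

\begin{lemma}\label{finite}
If $N\subset M$ is irreducible of finite depth and $R$ is intermediate, then $\Gal(R/N)$ and $W(R\subset M)$ generate a finite subgroup of $\Out(R)$.
\end{lemma}

\begin{proof}
The invertible $R$-bimodules given by these two groups are contained in $L^2(M)\otimes_NL^2(M)$. Hence their products are contained in the tensor powers of $L^2(M)$ over $N$. These powers contain only finitely many irreducible $M$-bimodules up to equivalence, and each of those is a finite sum of irreducible $R$-bimodules.
\end{proof}

\subsection{Q-systems and gradings}\label{gradings}

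We use the language of tensor categories as in \cite{DMNO,ENO}. We write $d(x)$ for the dimension of an object and $\la x,y\ra$ for the dimension of $\mathrm{Hom}(x,y)$.

A unitary tensor category $\C$ with countably many simple objects can be regarded as a full subcategory of the bimodules over a factor $R$ (cf. \cite{BHP}). A connected Q-system $A$ in $\C$ is then an irreducible extension $R\subset N$ with $L^2(N)\in\C$. By Lemma \ref{star} the intermediate subfactors correspond to the unital subalgebras of $A$, and these are again Q-systems. The category ${}_A\C_A$ consists of the $N$-bimodules whose restriction to $R$ lies in $\C$.

Suppose that $\C=\bigoplus_{g\in G}\C_g$ is graded by a group $G$ with neutral element $e$. An extension $R\subset M$ with $L^2(M)\in\C$ is then a finite direct sum $\bigoplus_gM_g$, with $M_gM_h\subset M_{gh}$ and $M_g^*=M_{g^{-1}}$. Bimodules of different degrees are disjoint, so every von Neumann algebra between $R$ and $M$ is a graded subalgebra.

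\begin{lemma}\label{crossed}
Let $Q=\bigoplus_gQ_g$ be a graded finite von Neumann algebra with finitely many nonzero components, and suppose that $Q_e$ is a factor. Then $\{g:Q_g\neq0\}$ is a subgroup, and each nonzero $Q_g$ equals $Q_eu_g$ for a unitary $u_g$.
\end{lemma}

\begin{proof}
The polar part of an element of $Q_g$ lies in $Q_g$. If $Q_g\neq0$, choose a maximal partial isometry $u\in Q_g$. If $u$ is not unitary, then $1-uu^*$ and $1-u^*u$ are nonzero projections of the factor $Q_e$. Hence $(1-uu^*)Q_euQ_e(1-u^*u)\neq0$, which contradicts maximality. The rest follows at once.
\end{proof}

If the grading is faithful and $\C_e$ is a fusion category, then $G$ acts on the Drinfeld center $Z(\C_e)$ by braided autoequivalences. The object $g(x)$ is determined by an isomorphism $g(x)\otimes-\cong-\otimes x$ of $\C_e$-bimodule endofunctors of $\C_g$ (cf. \cite{GNN}). It follows that the action is unchanged when $\C$ is replaced by ${}_B\C_B$ for a connected Q-system $B$ in $\C_e$. If $\C_g$ contains an invertible object, then the action of $g$ is induced by conjugation with that object.

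Let $\E=\Rep(G)$ be a Tannakian subcategory of a modular category. The de-equivariantization of the centralizer of $\E$ is a modular category with an action of $G$, called the \emph{condensation} of $\E$.

\begin{proposition}\label{eno}
Let $\D$ be a unitary fusion category and let $\Rep(G)\subset Z(\D)$ be Tannakian. Then $\D\cong{}_A\C_A$ for a connected Q-system $A$ in a faithfully $G$-graded unitary fusion category $\C$, such that $Z(\C_e)$ with its $G$-action is the condensation of $\Rep(G)$.
\end{proposition}

This is Th. 1.3 and Prop. 2.9 of \cite{ENO}, which apply because a condensation of a center is again a center (cf. \cite{DMNO}). The action is identified in \cite{GNN}. The Morita equivalence can be taken unitary because connected separable algebras in $\D$ are isomorphic to Q-systems (cf. \cite{CGGH}).

\subsection{Solution groups}

A \emph{linear system} $\Sigma$ consists of a finite set $V$ with a distinguished element $J$, and finitely many pairs of subsets $U_i\subset V_i\subset V$, $i\in I$. We require that each $V_i$ contains $J$ and that the $V_i$ cover $V$. Its \emph{solution group} is
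\[
\Gamma_\Sigma=\Big\la\,V\ \Big|\ v^2=1\ (v\in V),\quad vw=wv\ (v,w\in V_i),\quad\prod_{v\in U_i}v=1\quad(i\in I)\Big\ra .
\]

\begin{theorem}[Slofstra]\label{slofstra}
(1) No algorithm decides, given $\Sigma$, whether $J\neq1$ in $\Gamma_\Sigma$.

(2) No algorithm decides whether $J\neq1$ in some finite quotient of $\Gamma_\Sigma$.

(3) For some $\Sigma$ one has $J\neq1$ in $\Gamma_\Sigma$ and $J=1$ in every finite quotient.
\end{theorem}

These results are stated in \S1 of \cite{Sl} in terms of games, and the translation to groups is in \S3 there. That paper speaks of finite dimensional representations in place of finite quotients. The two are equivalent here, since finitely generated linear groups are residually finite.

\subsection{Tame subfactors and the main theorems}

A modular category is \emph{completely anisotropic} if the unit is its only connected \'etale (that is, commutative separable) algebra. An object or a category is \emph{pointed} if all its simple constituents are invertible.

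\begin{definition}\label{deftame}
Let $\C$ be a unitary tensor category, faithfully graded by a countable group $G$, with $\C_e$ a fusion category. We call $\C$ \emph{tame} if
\[
Z(\C_e)=\B_1\boxtimes\B_2\boxtimes\PP
\]
as a braided category, where $\B_1$ and $\B_2$ are completely anisotropic, $\PP$ is pointed, and $\B_1$ is stable under $G$. An irreducible subfactor is \emph{tame} if it has the standard invariant of a connected Q-system in ${}_A\C_A$, for some tame $\C$ and some connected Q-system $A$ in $\C$.
\end{definition}

Let $\C(\mathfrak g,k)$ be the modular category of level $k$ representations of the loop group attached to a simple Lie algebra $\mathfrak g$. The level is \emph{non-exceptional} if all connected \'etale algebras of $\C(\mathfrak g,k)$ are pointed. For each $\mathfrak g$ only finitely many levels are exceptional (cf. \cite{Gan}).

\begin{proposition}\label{examples}
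An irreducible subfactor is tame in each of the following cases.

(1) It is a group--subgroup subfactor, or a Bisch--Haagerup subfactor $R^H\subset R\rtimes K$.

(2) Its even part is a weakly group-theoretical fusion category.

(3) Its even part is a full subcategory of a unitary fusion category Morita equivalent to $\M\boxtimes\mathcal W$. Here $\mathcal W$ is weakly group-theoretical, and $\M$ is a modular category whose connected \'etale algebras are all pointed, such as $\C(\mathfrak g,k)$ at a non-exceptional level.
\end{proposition}

\begin{proof}
Ad (1): Let $\C$ be the category of $R$-bimodules generated by the automorphisms involved. It is graded by a subgroup of $\Out(R)$, with trivial neutral part. Take for $A$ the extension $R\subset R\rtimes H$. In the second case use that $R^H$ is Morita equivalent to $R\rtimes H$.

Ad (2) and (3): It suffices to prove (3). By Th. 1.1 of \cite{Na}, the condensation of a maximal Tannakian subcategory $\E_0\subset Z(\mathcal W)$ is $\mathcal I\boxtimes\PP$, where $\PP$ is pointed and $\mathcal I$ is trivial or of Ising type. A center has central charge $0$ modulo $8$, a pointed category has integer central charge, and an Ising category has central charge in $\frac12+\mathbb Z$. So $\mathcal I$ is trivial.

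A connected \'etale algebra of largest dimension in $\M$ is pointed, so it is the regular algebra of a Tannakian subcategory $\E_1$. The condensation $\B$ of $\E_1$ is completely anisotropic, because a nontrivial connected \'etale algebra in $\B$ would give a larger one in $\M$ (cf. \cite{DMNO}). Now apply Prop. \ref{eno} to
\[
\E_1\boxtimes\E_1^{rev}\boxtimes\E_0\subset\M\boxtimes\M^{rev}\boxtimes Z(\mathcal W)=Z(\M\boxtimes\mathcal W).
\]
The condensation is $\B\boxtimes\B^{rev}\boxtimes\PP$, and the group preserves each factor.
\end{proof}

We can now state the main theorems.

\begin{theorem}\label{tame}
For a finite lattice $L$, the lattice $\Lambda(L)$ has a tame realization if and only if $L$ is a subgroup interval. Consequently some finite lattice has no tame realization, and no algorithm decides whether a finite lattice has one.
\end{theorem}

\begin{theorem}\label{undec}
Fix a constant $c\geq1$.

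(1) There is no algorithm which, given a finite lattice $L$ and an integer $n$, answers ``yes'' whenever $L$ has a hyperfinite realization of index $n$, and ``no'' whenever $L$ has no realization of index at most $cn$.

(2) The same holds if, in both conditions, only realizations of finite depth are allowed.

(3) There are $L$ and $n$ such that $L$ has a hyperfinite realization of index $n$, and no finite depth realization of index at most $cn$.
\end{theorem}

In particular the existence of a realization of index exactly $n$, or of index at most $n$, is undecidable.

\section{Decomposition of tame subfactors}\label{steps}

\subsection{Clifford theory}

Let $\C$ be a $G$-graded unitary tensor category of $R$-bimodules, not necessarily tame. Let $R\subset N$ and $N\subset M$ be irreducible, with $L^2(M)\in\C$. By section \ref{gradings}, every connected Q-system in a category ${}_A\C_A$ is given by such a pair $N\subset M$. The inclusion $R\subset M$ may be reducible.

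Since $R'\cap N=\Co$, the algebra $N_e$ is a factor. By Lemma \ref{crossed},
\[
N=\bigoplus_{h\in H}N_eu_h
\]
for a finite subgroup $H\leq G$. Let $\D$ be the category of $N_e$-bimodules whose restriction to $R$ lies in $\C_e$.

\begin{proposition}\label{clifford}
There are finite subgroups $K\leq G$ and $S\leq H\cap K$, and intermediate subfactors $N\subset N_1\subset N_2\subset N_4\subset M$, with the following properties.

(1) $\Lat(N\subset N_1)\cong[S,H]^{op}$.

(2) $\Lat(N_1\subset N_2)$ is the lattice of unital $*$-subalgebras of a full matrix algebra which are invariant under an action of $S$. In particular it is self-dual.

(3) There is an irreducible extension $N_e\subset T$ with $L^2(T)\in\D$, and there are automorphisms $\sigma_s$ of $T$, $s\in S$, extending $\Ad u_s|_{N_e}$. They form an action of $S$ modulo conjugation by unitaries of $N_e$, and $\Lat(N_2\subset N_4)$ is the lattice of $\sigma$-invariant elements of $\Lat(N_e\subset T)$.

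(4) $\Lat(N_4\subset M)\cong[S,K]$.
\end{proposition}

\begin{proof}
Let $D=N_e'\cap M$. This algebra is finite dimensional. It lies in $M_e$, because an $R$-central vector generates a trivial bimodule. The maps $\Ad u_h$ define an action of $H$ on $D$, with fixed algebra $N'\cap M=\Co$. So $H$ permutes the minimal central projections of $D$ transitively. Fix one of them, $z$, and let $S$ be its stabilizer.

For a von Neumann algebra $Y$ between $N_e$ and $M_e$ which is normalized by the $u_h$, write $Y\rtimes H=\bigoplus_{h\in H}Yu_h$. An algebra $P$ between $N$ and $Y\rtimes H$ is graded and contains the $u_h$, so $P=P_e\rtimes H$. Therefore
\begin{equation}\label{inv}
\Lat(N\subset Y\rtimes H)\cong\{\text{$H$-invariant von Neumann algebras between $N_e$ and $Y$}\}.
\end{equation}
Since $N_e$ is a factor, $N_e\vee D\cong N_e\otimes D$, and the algebras between $N_e$ and $N_e\otimes D$ are the $N_e\otimes D_0$ with $D_0$ a unital $*$-subalgebra of $D$.

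Put $N_1=(N_e\vee Z(D))\rtimes H$. The invariant unital $*$-subalgebras of $Z(D)\cong\Co^{H/S}$ correspond to the subgroups between $S$ and $H$, in reverse order. This proves (1).

Since $z\in N_1$, by (F5) we may construct $N_2$ and $N_4$ inside $zMz$. This algebra is graded, and so is each $zPz$ with $N_1\subset P\subset M$. Put $N^0=N_ez$, $M^0=zM_ez$ and $v_s=zu_s$ for $s\in S$. As $zu_hz=0$ for $h\notin S$,
\[
zN_1z=\bigoplus_{s\in S}N^0v_s=:N^0\rtimes S .
\]
The argument for (\ref{inv}) applies equally to $N^0$ and $S$.

The center of $M_e$ lies in $D$ and commutes with $D$, so it lies in $Z(D)$. Hence $M^0$ is a factor. By Lemma \ref{crossed}, $zMz=\bigoplus_{k\in K}M^0v_k$ for a finite subgroup $K\geq S$ and unitaries $v_k$. Define $N_2$ and $N_4$ by
\[
zN_2z=(N^0\vee Dz)\rtimes S,\qquad zN_4z=M^0\rtimes S .
\]
By Lemma \ref{crossed} the graded algebras between $M^0\rtimes S$ and $zMz$ correspond to the subgroups between $S$ and $K$. This proves (4). The algebra $Dz$ is a full matrix algebra, so (\ref{inv}) gives (2). The self-duality is given by taking commutants in $Dz$.

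Finally let $T=(Dz)'\cap M^0$, so that $M^0\cong T\otimes Dz$. The relative commutant of $N^0$ in $zMz$ is $Dz$, hence $N^0\subset T$ is irreducible. Identify $N^0$ with $N_e$. Then $L^2(T)\in\D$, since $T\subset M_e$. The unitary $v_s$ normalizes $M^0$ and $Dz$, so $\sigma_s=\Ad v_s$ preserves $T$. Also $v_sv_{s'}v_{ss'}^*\in N^0$. The algebras between $N^0\otimes Dz$ and $T\otimes Dz$ are the $Y\otimes Dz$ with $N^0\subset Y\subset T$, so (3) follows from (\ref{inv}).
\end{proof}

\subsection{The braided part}

\begin{lemma}\label{neutral}
Let $\D$ be a unitary fusion category with $Z(\D)=\B_1\boxtimes\B_2\boxtimes\PP$, where $\B_1,\B_2$ are completely anisotropic and $\PP$ is pointed. Then the forgetful functor $F:Z(\D)\to\D$ is fully faithful on $\B_1$, and $\D$ is graded by a finite abelian group with neutral part $F(\B_1)$.
\end{lemma}

\begin{proof}
Let $\Omega\in Z(\D)$ be the canonical Lagrangian algebra. It is a connected commutative Q-system, and $\la x,\Omega\ra=\la F(x),1\ra$. Its largest subobject in $\B_1$ is a connected \'etale algebra, so it is the unit. Thus $\la F(b),1\ra=\la b,1\ra$ for $b\in\B_1$. By Frobenius reciprocity $F$ is fully faithful on $\B_1$.

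Let $\Omega'$ be the largest subobject of $\Omega$ in $\B_2\boxtimes\PP$. It is a Q-system graded by the group of simple objects of $\PP$. Its neutral part is a connected \'etale algebra in $\B_2$, so it is the unit. By Lemma \ref{crossed}, $\Omega'=\bigoplus_{a\in U}a$ for a group $U$ of invertible objects, which is abelian because $Z(\D)$ is braided.

The vector $(\la x,\Omega\ra)_x$ is fixed by the unitary $S$-matrix $\mathbf S$ of $Z(\D)$ (cf. \S4 of \cite{KO}). The sum $\sum_{x\in\B_1}d(x)\mathbf S_{xy}$ over simple objects equals $d(y)\dim\B_1/\dim\D$ if $y\in\B_2\boxtimes\PP$, and it is zero for all other simple $y$. Hence
\begin{equation}\label{count}
1=\sum_{x\in\B_1}d(x)\la x,\Omega\ra=\frac{\dim\B_1}{\dim\D}\,|U| .
\end{equation}

For $a\in U$ we have $F(a)\cong1$. So the half-braiding of $a$ with a simple object $Y\in\D$ is a scalar $\chi_Y(a)$, and $Y\mapsto\chi_Y$ is a grading of $\D$ by the dual group of $U$. It is faithful, because each $a\neq1$ has a nontrivial half-braiding. The neutral part contains $F(\B_1)$, since $\B_1$ centralizes $U$. Its dimension is $\dim\D/|U|$, so by (\ref{count}) it equals $F(\B_1)$.
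\end{proof}

Let $\Theta$ be a connected Q-system, with multiplication $\mu$, in a unitary modular category $\B$ with braiding $\varepsilon$. For a unital subalgebra $\Xi$ let $C^+(\Xi)$ be the largest subobject $Y\subset\Theta$ such that $\mu\,\varepsilon(Y,\Xi)=\mu$ on $Y\otimes\Xi$. Let $C^-(\Xi)$ be the largest $Y\subset\Theta$ such that $\mu\,\varepsilon(\Xi,Y)=\mu$ on $\Xi\otimes Y$. By associativity and naturality of the braiding, both are unital subalgebras.

\begin{lemma}\label{double}
If $\B$ is completely anisotropic, then $C^+$ and $C^-$ are mutually inverse order reversing bijections of the lattice of unital subalgebras of $\Theta$.
\end{lemma}

\begin{proof}
By definition both maps reverse the order, and $\Xi$ is contained in both $C^-C^+(\Xi)$ and $C^+C^-(\Xi)$. So it is enough to prove
\begin{equation}\label{dims}
d(C^\pm(\Xi))\,d(\Xi)=d(\Theta).
\end{equation}
Consider the two inductions $\alpha^\pm:\B\to{}_\Xi\B_\Xi$. These are tensor functors. The bimodule $\alpha_b^\pm$ is the free right module $b\otimes\Xi$, with left action defined through $\varepsilon(b,\Xi)^{-1}$ and $\varepsilon(\Xi,b)$ respectively. A right module map $b\otimes\Xi\to\Theta$ has the form $\mu(f\otimes1)$ for a unique $f:b\to\Theta$. It is a left module map exactly when the image of $f$ lies in $C^\pm(\Xi)$. Therefore
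\[
\la\alpha^\pm_b,\Theta\ra=\la b,C^\pm(\Xi)\ra,\qquad\la\alpha^\pm_b,\Xi\ra=\la b,\Xi\cap C^\pm(\Xi)\ra ,
\]
where the left sides count bimodule maps.

The algebra $\Xi\cap C^\pm(\Xi)$ is a connected commutative Q-system, so it is the unit. By Frobenius reciprocity, the $\alpha^+_b$ with $b$ simple are then pairwise inequivalent simple bimodules. They exhaust the simple bimodules, since ${}_\Xi\B_\Xi$ and $\B$ have the same global dimension. The same holds for the $\alpha^-_b$. So $\Theta\cong\bigoplus_b\la b,C^\pm(\Xi)\ra\,b\otimes\Xi$, which gives (\ref{dims}).
\end{proof}

\subsection{The five steps}

\begin{theorem}\label{five}
A tame subfactor $N\subset M$ has intermediate subfactors
\[
N=N_0\subset N_1\subset N_2\subset N_3\subset N_4\subset N_5=M ,
\]
not necessarily distinct, such that $\Lat(N_{i-1}\subset N_i)$ is a subgroup interval for $i=1,4,5$ and is self-dual for $i=2,3$.
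\end{theorem}

\begin{proof}
The statement depends only on the standard invariant, so we may work in the setting of Prop. \ref{clifford} with $\C$ tame. That proposition and Lemma \ref{closure} settle the cases $i=1,2,5$. It remains to divide the lattice of $\sigma$-invariant elements of $\Lat(N_e\subset T)$ into two steps.

The category $\D$ is Morita equivalent to $\C_e$, so $Z(\D)=\B_1\boxtimes\B_2\boxtimes\PP$. For $s\in S$ let $\Phi_s$ be the autoequivalence of $\D$ given by conjugation with the invertible bimodule $L^2(N_e)u_s$, which has degree $s$. By section \ref{gradings}, $\Phi_s$ induces on $Z(\D)$ the action of $s\in G$, and this preserves $\B_1$. Hence $\Phi_s$ preserves the full subcategory $F(\B_1)$ together with the braiding it inherits from $\B_1$. Since $\sigma_s$ extends $\Ad u_s$, it defines an isomorphism of algebras $\Phi_s(T)\to T$.

By Lemma \ref{neutral}, $T$ is graded by a finite group, and its neutral part $T_0$ is its largest subbimodule in $F(\B_1)$. Thus $T_0$ is a $\sigma$-invariant intermediate subfactor. Let $N_3$ be the corresponding element of $\Lat(N_2\subset N_4)$.

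Apply Lemma \ref{double} to the Q-system $T_0$ in $F(\B_1)\cong\B_1$. The maps $C^\pm$ are defined by the multiplication and the braiding, so they commute with every $\sigma_s$. They therefore restrict to order reversing bijections of the lattice of invariant subalgebras. So $\Lat(N_2\subset N_3)$ is self-dual.

By Lemma \ref{crossed}, $T$ is generated by the normalizer of $T_0$. Hence $\Lat(T_0\subset T)\cong\Sub(W)$ with $W=W(T_0\subset T)$. Conjugation by unitaries of $N_e$ is trivial on $W$, so $\sigma$ gives an action of $S$ on $W$. Then $\Lat(N_3\subset N_4)$ is the lattice of $S$-invariant subgroups of $W$, which is a subgroup interval by Lemma \ref{closure}.
\end{proof}

\section{Proof of Th. \ref{tame}}\label{prooftame}

Write $\Delta=\Delta_m$ with $m=|L|$. If $L$ is a subgroup interval, then so is $\Lambda(L)$ by Lemma \ref{closure}. It is then realized by a group--subgroup subfactor, which is tame.

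For the converse, we first observe that $\Lambda(L)$ has no interval isomorphic to $\Delta^{op}$. Such an interval has no cut point, so it lies within a single summand $L$ or $\Delta$. Since $|\Delta|>|L|$, it would be a whole summand $\Delta$. This is impossible because $\Delta$ is not self-dual.

Suppose now that $\Lambda(L)=\Lat(N\subset M)$ with $N\subset M$ tame, and take $N_0,\dots,N_5$ as in Th. \ref{five}. Let $x_0<x_1<\dots<x_5$ be the end points of the five copies of $L\dotplus\Delta$. Each $x_j$ is comparable with all elements. For some $j$, none of the four elements $N_1,\dots,N_4$ lies strictly between $x_{j-1}$ and $x_j$. Hence for some $i$
\[
N_{i-1}\leq x_{j-1}<x_j\leq N_i ,
\]
and $\Lat(N_{i-1}\subset N_i)$ contains both $L$ and $\Delta$ as intervals. This lattice is not self-dual, for otherwise it would contain $\Delta^{op}$ as an interval. So it is a subgroup interval, and then so is $L$.

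The last sentence of the theorem follows from Th. \ref{flrp}, since $\Lambda(L)$ is computable from $L$. \qed

\section{Proof of Th. \ref{undec}}\label{proofundec}

\subsection{Coding a linear system in a lattice}

\begin{definition}\label{coding}
A \emph{coding} of a linear system $\Sigma$ in a finite lattice $L$ consists of:
\begin{itemize}
\item an element $r\in L$ and finite $\F_2$-vector spaces $H$ and $K$;
\item an anti-isomorphism $A\mapsto p_A$ of $\Sub(H)$ onto $[0,r]$, and an isomorphism $B\mapsto q_B$ of $\Sub(K)$ onto $[r,1]$;
\item vectors $a_{v,i}\in H$ for $i\in I$, $v\in V_i$, and distinct vectors $k_i\in K$ for $i\in I$.
\end{itemize}
These must satisfy the following two conditions.

(C1) For each $i$, $\sum_{v\in U_i}a_{v,i}=0$ and $a_{J,i}\neq0$.

(C2) Let $i\neq j$ and $v\in V_i\cap V_j$. Put $a=a_{v,i}$, $a'=a_{v,j}$ and $k=k_i+k_j$. Then either $a=a'=0$, or $a,a'$ are linearly independent and there is an isomorphism
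\[
[\,p_{\la a,a'\ra},\,q_{\la k\ra}\,]\cong\Sub(D_8)
\]
which takes $p_{\la a+a'\ra}$ to the center of $D_8$.

The \emph{size} of the coding is $|H||K|$.
\end{definition}

In this section angle brackets denote the linear span. The codings of $\Sigma$ in a given lattice can be found by a finite search, since $|H|,|K|\leq|L|$.

\subsection{From a subfactor to a group}

\begin{proposition}\label{decode}
Let $N\subset M$ be irreducible. Suppose that $\Lat(N\subset M)$ has a coding of $\Sigma$ of size $m$, and that $[M:N]<\gamma m$. Let $R$ be the intermediate subfactor $r$. Then there is a homomorphism $\pi:\Gamma_\Sigma\to\Out(R)$ with $\pi(J)\neq1$, whose image lies in the group generated by $\Gal(R/N)$ and $W(R\subset M)$.
\end{proposition}

\begin{proof}
Write $P_A$ and $Q_B$ for the factors $p_A$ and $q_B$. Each of them lies on a chain from $N$ to $M$ through $R$ with $\log_2m$ proper steps. By (F1) and the bound on the index, all these steps have index $2$. Hence
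\[
[R:P_A]=|A|,\qquad[Q_B:R]=|B| .
\]

For $0\neq a\in H$ let $\alpha_a$ be the nontrivial element of $\Gal(R/P_{\la a\ra})$, and let $\alpha_0=\mathrm{id}$. These automorphisms are distinct, since $P_{\la a\ra}$ is the fixed algebra of $\alpha_a$. By (F2), $\Gal(R/P_A)=\{\alpha_a:a\in A\}$ for every $A$. When $\dim A=2$ this is a group of order $4$ with three involutions. So $a\mapsto\alpha_a$ is a homomorphism, and it embeds $H$ in $\Out(R)$.

In the same way, for $0\neq k\in K$ let $\beta_k\in\Out(R)$ be the nontrivial element of $W(R\subset Q_{\la k\ra})$, and let $\beta_0=1$. These elements are distinct, $W(R\subset Q_B)=\{\beta_k:k\in B\}$, and $k\mapsto\beta_k$ is a homomorphism.

We claim that for $a,a',k$ as in (C2),
\begin{equation}\label{conj}
\beta_k\alpha_a\beta_k=\alpha_{a'}\quad\text{in }\Out(R).
\end{equation}
This is trivial if $a=a'=0$. Otherwise put $P=P_{\la a,a'\ra}$, $Q=Q_{\la k\ra}$ and $W=W(P\subset Q)$. We have $[Q:P]=8$, and every maximal chain of $\Sub(D_8)$ has three steps. So each of the five atoms of $\Lat(P\subset Q)$ has index $2$ over $P$, and is generated by unitaries normalizing $P$. The join of the atoms is $Q$. By (F3), $W$ has order $8$ and $\Sub(W)\cong\Sub(D_8)$. Thus $W$ has exactly five involutions, and so $W\cong D_8$.

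The center of $D_8$ is the meet of its maximal subgroups, so it is determined by the lattice. By (C2) the center of $W$ corresponds to $P_{\la a+a'\ra}$. The factor $R$ corresponds to a subgroup of order $4$, whose three subgroups of order $2$ correspond to $P_{\la a\ra}$, $P_{\la a'\ra}$ and $P_{\la a+a'\ra}$. An element of $D_8$ outside a Klein four-subgroup normalizes that subgroup and exchanges its two noncentral involutions. So there is a unitary $w\in Q$, $w\notin R$, such that $\theta=\Ad w$ preserves $R$ and maps $P_{\la a\ra}$ onto $P_{\la a'\ra}$. Then $\theta|_R$ represents $\beta_k$, and $\theta\alpha_a\theta^{-1}$ is the nontrivial element of $\Gal(R/P_{\la a'\ra})$. This proves (\ref{conj}).

For $v\in V_i$ define
\[
\pi(v)=\beta_{k_i}\,\alpha_{a_{v,i}}\,\beta_{k_i}\in\Out(R).
\]
By (\ref{conj}) this does not depend on the choice of $i$. For fixed $i$ the elements $\pi(v)$, $v\in V_i$, lie in a single conjugate of $\alpha(H)$, so they commute and have square $1$. By (C1), $\prod_{v\in U_i}\pi(v)=1$ and $\pi(J)\neq1$.
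\end{proof}

\subsection{From a group to a subfactor}

Put $m_\Sigma=2^{|I|+\sum_i|V_i|}$. For $t\geq1$ call a pair $(L,n)$ a \emph{$t$-fold model} of $\Sigma$ if $n=m^t$ for some $m\leq m_\Sigma$, and $L$ has a chain $0=y_0<y_1<\dots<y_t=1$ such that each interval $[y_{l-1},y_l]$ has a coding of $\Sigma$ of size $m$.

\begin{proposition}\label{encode}
Let $\pi:\Gamma_\Sigma\to G$ be a surjective homomorphism with $\pi(J)\neq1$, and let $t\geq1$. Then there is a $t$-fold model $(L,n)$ of $\Sigma$ such that $L$ has a hyperfinite realization of index $n$. If $G$ is finite, this realization has finite depth.
\end{proposition}

\begin{proof}
Let $K=\F_2^I$, with basis $(k_i)_{i\in I}$. Form the wreath product $\tilde G=G^K\rtimes K$, where $K$ acts by translation. Let $a_{v,i}\in G^K$ be the function with value $\pi(v)$ at $k_i$ and value $1$ elsewhere. These elements have square $1$. Two of them commute if they have the same $i$, by the relations of $\Gamma_\Sigma$, and also if they have different $i$, because their supports are disjoint. So they generate an elementary abelian $2$-group $H$, which we write additively. We have $H\cap K=1$ and $m:=|H||K|\leq m_\Sigma$. Condition (C1) is clear.

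Choose an outer action of the countable group $\tilde G$ on the hyperfinite factor $R$, and put
\[
N=R^H\subset M=R\rtimes K .
\]
By \cite{BH} this subfactor is irreducible of index $m$, and it has finite depth if $\tilde G$ is finite. Put $r=R$, $p_A=R^A$ and $q_B=R\rtimes B$.

We check (C2). If $\pi(v)=1$ then $a=a'=0$. Otherwise $a$ and $a'$ are independent, and conjugation by $k=k_i+k_j$ exchanges them. Let $A=\la a,a'\ra$ and $P=R^A$. Then $R=\bigoplus_{\chi\in\hat A}Pw_\chi$, where $w_\chi$ is a unitary eigenvector of $A$ with character $\chi$. The canonical unitary $u_k$ of the crossed product has square $1$, normalizes $P$, and permutes the eigenspaces according to the action of $k$ on $\hat A$. So $R\rtimes\la k\ra$ is generated by the normalizer of $P$, with Weyl group $\hat A\rtimes\la k\ra\cong D_8$. The center of this group is generated by the character with $\chi(a)=\chi(a')=-1$, so it corresponds to $R^{\la a+a'\ra}$. Now (C2) follows from (F3).

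For general $t$ take $N^{\otimes t}\subset M^{\otimes t}$, with the chain $M^{\otimes l}\otimes N^{\otimes(t-l)}$. Each step is an inclusion of the form just considered, with $R$ replaced by its tensor product with a factor on which $\tilde G$ acts trivially.
\end{proof}

\subsection{The reduction}

Choose $t$ with $\gamma^t>c$. Given $\Sigma$, put $\ell=m_\Sigma^{2t}$ and list all $t$-fold models $(L,n)$ of $\Sigma$ with $|L|\leq\ell^\ell$. This list is finite and computable from $\Sigma$. It has two properties.

(a) If $J\neq1$ in $\Gamma_\Sigma$, then for some listed pair $L$ has a hyperfinite realization of index $n$. If $J\neq1$ in a finite quotient, this can be achieved with finite depth. This is Prop. \ref{encode}, together with the bound (F4).

(b) If for some listed pair $L$ has a realization of index at most $cn$, then $J\neq1$ in $\Gamma_\Sigma$. If the realization has finite depth, then $J\neq1$ in a finite quotient. Indeed, $cn<(\gamma m)^t$, so one of the $t$ steps has index less than $\gamma m$. Prop. \ref{decode} applies to that step. In finite depth the image of $\pi$ is finite by Lemma \ref{finite}.

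Ad (1): Suppose that such an algorithm exists, and run it on all listed pairs in parallel. If $J\neq1$, it answers ``yes'' on some pair, by (a). If $J=1$, it answers ``no'' on all pairs, by (b). This decides whether $J=1$, contrary to Th. \ref{slofstra}(1).

Ad (2): Argue in the same way, using the finite depth parts of (a) and (b) and Th. \ref{slofstra}(2).

Ad (3): Take $\Sigma$ as in Th. \ref{slofstra}(3), and the pair $(L,n)$ given by (a). By (b), $L$ has no finite depth realization of index at most $cn$. \qed

\section{Related issues}

\subsection{Maximal subfactors}

A subfactor is maximal if its lattice has two elements. In the weakly group-theoretical case the proof of Th. \ref{five} identifies the steps themselves, and not only their lattices. Call a subfactor \emph{projective} if it has the standard invariant of $R\rtimes S\subset(R\otimes M_d(\Co))\rtimes S$, where the finite group $S$ acts outerly on $R$, and acts on $M_d(\Co)$ through an irreducible projective representation.

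\begin{corollary}
An irreducible subfactor with weakly group-theoretical even part is a composition of at most four subfactors. Each of them is projective, or has the standard invariant of a group--subgroup subfactor or of its dual. In particular a maximal subfactor of this kind has one of these three forms.
\end{corollary}

\begin{proof}
By the proof of Prop. \ref{examples} we may take $\B_1$ trivial, so that $N_2=N_3$. We use the notation of section \ref{steps}. The first step is the basic construction of $N_e\rtimes S\subset N_e\rtimes H$. After cutting by $z$, the second step is projective, and the fifth is $M^0\rtimes S\subset M^0\rtimes K$. For the fourth, the factor $Y=N^0\vee Dz$ is irreducible in $M^0\rtimes S$, and its normalizer generates $M^0\rtimes S$. So $Y\rtimes S\subset M^0\rtimes S$ is a group--subgroup subfactor for the Weyl group.
\end{proof}

\subsection{Integer index}

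Etingof, Nikshych and Ostrik asked whether every fusion category of integer dimension is weakly group-theoretical (Question 2 of \cite{ENO}). No counterexample is known.

\begin{corollary}
Either that question has a negative answer, or some finite lattice has no realization of finite depth and integer index.
\end{corollary}

\begin{proof}
In a unitary fusion category, every Galois conjugate of $d(x)$ is an eigenvalue of the fusion matrix of $x$, so its absolute value is at most $d(x)$. Hence if a sum of dimensions is an integer, each term is an integer. Applying this to the tensor powers of $L^2(M)$, we see that the even part of a finite depth subfactor of integer index has integer dimension. Now use Prop. \ref{examples} and Th. \ref{tame}.
\end{proof}

\subsection{What remains open}

Th. \ref{tame} does not cover exceptional levels, categories of Haagerup type, or general subfactors of infinite depth. Prop. \ref{clifford}, however, needs no assumption on the center, and by Prop. \ref{eno} it applies to every finite depth subfactor and any maximal Tannakian subcategory of its center. Three of its four steps give subgroup intervals or self-dual lattices. So in finite depth, a positive answer to Watatani's question would have to come from the remaining step, in which that Tannakian subcategory has been condensed.

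\end{document}
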